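\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbf R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1_+}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\df}{\triangle}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\sw}{\mathsf w}
\newcommand{\sv}{\mathsf v}

\title{Weak universality for solutions of stochastic reaction-diffusion\\ equations with a $C^k$ reaction term in the full subcritical regime}
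\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove weak universality at the level of solutions for stochastic reaction-diffusion equations whose noise satisfies a spectral gap inequality. The noise may be non-Gaussian and long-range correlated. If the reaction term is of class $C^k$, with polynomial growth, then after tuning lower-order coefficients the rescaled solutions on the torus converge to the dynamical $\Phi^{k+1}$ model up to its explosion time. This holds arbitrarily close to criticality and without parity assumptions. In this class of noises, $C^k$ cannot be replaced by $C^{k-1,1}$. The proof is a discrete renormalisation group argument that does not expand in the coupling constant.
\end{abstract}

\noindent{\small\textit{Keywords.} Singular SPDEs; Weak universality; Renormalisation group; Spectral gap inequality.}

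\noindent{\small\textit{MSC classification.} Primary: 60H15, 60H17. Secondary: 35R60.}

\tableofcontents

\section{Introduction}

This article concerns the behaviour, on length scales of order $\ve^{-1}$, of
\begin{equation}\label{micro}
L\phi=\ve^aF(\phi)+\zeta,\qquad L=\partial_{x_0}-\Delta,
\end{equation}
where $\zeta$ is a stationary noise. Our notation is that of Gabriel and Tempelmayr \cite{GT26}, except that we write $k$ for their $\underline k$. Points are $x=(x_0,\bar x)\in\RR^{1+d}$, dilations $\ell x=(\ell^2x_0,\ell\bar x)$ are parabolic, and $D=d+2$. A parameter $s$ describes the correlations of $\zeta$. For $s>0$ one should think of a covariance decaying like $|x|^{2s-D}$, and $s=0$ corresponds to short-range noise.

Fix an integer $k\ge2$ and put $\alpha=s+2-D/2$ and $a=2+(k-1)\alpha$. The fields $\phi_\ve=\ve^\alpha\phi(\ve^{-1}\cdot)$ and $\xi_\ve=\ve^{\alpha-2}\zeta(\ve^{-1}\cdot)$ satisfy \eqref{macro} below with all $c_{m,\ve}=0$. Adding a polynomial of degree less than $k$ to $F$ gives the general form
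\begin{equation}\label{macro}
L\phi_\ve=F_\ve(\phi_\ve)+\xi_\ve,\qquad F_\ve(u)=\ve^{k\alpha}F(\ve^{-\alpha}u)+\sum_{m<k}c_{m,\ve}u^m .
\end{equation}
Weak universality predicts that, for suitable $c_{m,\ve}$, the solution converges to that of the renormalised equation
\begin{equation}\label{limit}
L\Phi=\lambda\Phi^k+\xi,\qquad \lambda=\tfrac1{k!}\EE F^{(k)}(Z),
\end{equation}
where $\xi=\lim\xi_\ve$ and $Z$ solves the linear microscopic equation. We work in the range
\begin{equation}\label{range}
\alpha<0,\qquad a>0,\qquad k\alpha+\tfrac D2=a+s>0,\qquad s>-1 .
\end{equation}
The first three conditions say that \eqref{limit} is singular, subcritical and free of variance blow-up. The last one follows from the others unless $d=1$ and $k=2$.

In \cite[Theorem 2.7, Corollary 2.9]{GT26} the prediction is established for the \emph{model} of \eqref{macro}, that is, for the coefficients of a formal power series. There $s>0$ is irrational, $k$ is odd, $F$ is odd and analytic, and $\zeta$ is sign-symmetric and satisfies a spectral gap inequality. Convergence of solutions is deferred to announced work when $F$ is a polynomial and is left open otherwise \cite[Remark 1.1]{GT26}. Informally, our result reads as follows.

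\medskip\noindent\textbf{Theorem.} \textit{Assume \eqref{range}. Let $F\in C^k(\RR)$ with $F^{(k)}$ of polynomial growth. Let the noises $\xi_\ve$ be spatially periodic, stationary and reflection invariant, satisfy a spectral gap inequality, and converge to $\xi$. Then the $c_{m,\ve}$ can be chosen so that the solutions of \eqref{macro} with continuous initial data converge to the solution of \eqref{limit} up to its explosion time. If $a+\alpha\le0$ and there is no sign symmetry, the initial data are shifted by a constant.}

\medskip
The precise statement is Theorem~\ref{thm:main}. We add some comments.
\begin{itemize}
\item The number of derivatives of $F$ does not grow as $a\downarrow0$. It is the number needed to write down $\lambda$, and Example~\ref{ex:sharp} shows that it cannot be lowered under our assumptions on the noise.
\item Rational $s$, white noise, noise rougher than white, and even $k$ are all allowed. The case $d=k=3$, $s=0$ is the dynamical $\Phi^4_3$ model.
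\item Periodicity is used only to solve the Cauchy problem. The stochastic estimates and the convergence of the effective forces (Theorem~\ref{thm:force}), which here take the place of the model, hold on $\RR^{1+d}$ and cover every noise admitted in \cite{GT26}.
\end{itemize}
We do not treat the Cauchy problem on $\RR^d$, global existence, or rates of convergence. We also leave open whether fewer derivatives of $F$ suffice for non-degenerate Gaussian noise.

Weak universality for singular SPDEs goes back to Hairer and Quastel \cite{HQ18}. For $\Phi^4_3$, polynomial $F$ was treated in \cite{HX18} with Gaussian noise and in \cite{SX18} with non-Gaussian noise. For Gaussian noise, Furlan and Gubinelli \cite{FG19} allowed $F\in C^9$, and Kong and Zhao \cite{KZ} reduced this to slightly more than three derivatives. These works admit rougher initial data than we do. A non-polynomial nonlinearity and non-Gaussian noise were combined in \cite{KWX}, for the KPZ equation with Poisson noise. Chen and Kusuoka \cite{CK26} consider a quintic perturbation of $\Phi^4_3$ that is stronger than in \eqref{macro}; their regime is not covered here. In the full subcritical regime, Duch \cite{Duc} proved convergence of solutions for polynomial nonlinearities, short-range noise and initial data close to equilibrium, and \cite{BOS} gives a space-time periodic solution theory for the cubic equation with small coupling. To our knowledge, no earlier weak universality result gives convergence of solutions for non-polynomial $F$ throughout the subcritical regime, even for Gaussian noise.

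Several ingredients of the proof are borrowed. Effective forces obtained by integrating out one scale at a time were introduced to this subject by Kupiainen \cite{Kup16} and developed by Duch \cite{Duc}. Solving the flow only approximately is an idea from \cite{DGR}. Fixing expectations by counterterms and controlling fluctuations by a spectral gap inequality is the strategy of \cite{LOTT}, and the comparison with a regularised noise is in the spirit of \cite{HS24}. A topological choice of the critical parameters is classical \cite{BS73}. What is new is that the spectral gap inequality is applied to the whole nonlinear effective force. It bounds each derivative of that force by the next one, and the $k$-th derivative needs no cancellation. The induction therefore closes at order $k$, however small $a$ is.

\subsection*{Outline}
Section~\ref{sec:results} states the assumptions and results. Section~\ref{sec:frame} collects the analytic tools. The effective forces are constructed in Section~\ref{sec:flow} and the counterterms in Section~\ref{sec:counter}. Section~\ref{sec:conv} proves Theorem~\ref{thm:force} and Section~\ref{sec:sol} proves Theorem~\ref{thm:main}. The appendix contains two facts on the spectral gap inequality.

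\section{Assumptions and main result}\label{sec:results}

\subsection{Assumptions on the law of the noise}

Balls $B(x,r)$ refer to $|x|=\max\{|x_0|^{1/2},|\bar x|\}$. Put $s_-=\max\{-s,0\}$ and define $p\ge2$ by $D/p+s_-=2-\alpha$, so that $p=2$ if $s\le0$. With $p'$ the conjugate exponent, let
\[
\|g\|_*=\|g\|_{L^{p'}}\quad\text{if }s\ge0,\qquad \|g\|_*=\|g\|_{\dot H^{-s}}\quad\text{if }s<0,
\]
where $\dot H^{-s}$ is the homogeneous parabolic Sobolev space. A functional $X$ on $C(\bar B)$ is \emph{admissible} if it is bounded and Fr\'echet differentiable, and its derivative $\partial X/\partial\xi$ is a function supported in $\bar B$ which, measured in $\|\cdot\|_*$, is bounded and continuous in $\xi$.

\begin{assumption}\label{ass:noise}
The $\xi_\ve$ are continuous random fields on $\RR^{1+d}$ and, with constants independent of $\ve$,
\begin{itemize}
\item they are centred, stationary, and invariant in law under $\bar x\mapsto-\bar x$;
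\item $\EE^{1/q}\sup_{B(0,\ve)}|\xi_\ve|^q\lesssim_q\ve^{\alpha-2}$ for all $q<\infty$;
\item for every ball $B$ and every admissible $X$, with a constant depending on the radius of $B$,
\begin{equation}\label{sg}
\operatorname{Var}X(\xi_\ve)\lesssim\EE\|\tfrac{\partial X}{\partial\xi}(\xi_\ve)\|_*^2 .
\end{equation}
\end{itemize}
There is a random distribution $\xi$ with $\xi_\ve(\psi)\to\xi(\psi)$ in probability for all $\psi\in C_c^\infty$.
\end{assumption}

We use the standard consequence of \eqref{sg} (see \cite[Section 3.1]{Led}) that
\begin{equation}\label{conc}
\sup\|\tfrac{\partial X}{\partial\xi}\|_*\le\Lambda\quad\Longrightarrow\quad\PP(|X-\EE X|>t)\lesssim e^{-t/(C\Lambda)} .
\end{equation}
Applied to truncations of linear functionals, it gives, for $g$ supported in a ball of fixed radius,
\begin{equation}\label{linear}
\EE^{1/q}|\xi_\ve(g)|^q\lesssim_q\|g\|_* .
\end{equation}
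Let $\one$ be the indicator of $\{x_0>0\}$ and write $\xi_\ve^+=\one\xi_\ve$. By \eqref{linear} and Lemma~\ref{lem:star}, $\xi_\ve^+(\psi)$ converges in every $L^q(\PP)$. We call the limit $\xi^+(\psi)$.

Let $G$ be the heat kernel. Let $K$ be $G$ times a smooth cutoff with values in $[0,1]$ that is even in $\bar x$, equals one near the origin and is supported in $B(0,1)$. Put $Z^\ve=\ve^{-\alpha}(K*\xi_\ve)(0)$.

\begin{assumption}\label{ass:F}
$F\in C^k(\RR)$, $F^{(k)}$ grows at most polynomially, and $\lambda=\lim_{\ve\to0}\frac1{k!}\EE F^{(k)}(Z^\ve)$ exists.
\end{assumption}

\begin{example}
Let $\zeta$ satisfy \cite[Assumption 2.1]{GT26} and suppose that its rescalings converge. They satisfy Assumption~\ref{ass:noise}: the moment bound follows from Sobolev's inequality, and \eqref{sg} from Lemma~\ref{lem:cyl}. Here $Z^\ve\to Z$ in all $L^q(\PP)$, so the limit in Assumption~\ref{ass:F} exists and is given by \eqref{limit}. It is the $k$-th coefficient of $F$ in the Appell basis of \cite{GT26}.
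\end{example}

\begin{example}\label{ex:moll}
Let $\varrho\ge0$ be smooth, even in $\bar x$, supported in $B(0,1)$ and of integral one, and let $\varrho_\ve=\ve^{-D}\varrho(\ve^{-1}\cdot)$. If $\xi$ is as in Assumption~\ref{ass:noise}, then the family $\varrho_\ve*\xi$ satisfies that assumption too. Indeed \eqref{sg} and \eqref{linear} pass to the limit, and convolution with $\varrho_\ve$ does not increase $\|\cdot\|_*$.

A periodic example is $\varrho_\ve*\xi$ with $\xi$ equal to $(1-\partial_{x_0}^2+\Delta^2)^{-s/4}$ applied to white noise on $\RR\times\mathbf T^d$. For $s\ge0$, the three bullet points are preserved if $\ve^{2-\alpha}\xi_\ve$ is composed with a $C^1$ Lipschitz function and recentred. This produces non-Gaussian noises without sign symmetry.
\end{example}

\subsection{Setup and main result}

A \emph{test function} is a smooth $\psi$ supported in $B(0,1)$ with $\|\psi\|_{C^4}\le1$. We write $\psi^\ell_x=\ell^{-D}\psi(\ell^{-1}(\cdot-x))$. For $\beta<0$ let
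\[
\|f\|_{\beta,T}=\sup\{\ell^{-\beta}|\langle f,\psi_x^\ell\rangle|:\ \ell\le1,\ \operatorname{supp}\psi^\ell_x\subset\{x_0\le T\}\}.
\]
Solutions are extended by zero to negative times.

\begin{theorem}[Convergence of solutions]\label{thm:main}
Assume \eqref{range} and Assumptions~\ref{ass:noise} and~\ref{ass:F}, and let the $\xi_\ve$ be $2\pi$-periodic in space. There are deterministic $c_{0,\ve},\dots,c_{k-1,\ve},b_\ve$ with the following property. For $u_0\in C(\mathbf T^d)$, let $\phi_\ve$ be the maximal solution of \eqref{macro} with $\phi_\ve(0,\cdot)=u_0+b_\ve$. Then there are a random $T^*\in(0,\infty]$ and a random distribution $\Phi$ on $\{x_0<T^*\}$ such that for all $T>0$ and $\beta<\alpha$
\[
\mathbf 1_{T<T^*}\,\|\phi_\ve-\Phi\|_{\beta,T}\to0\quad\text{in probability},
\]
the norm being infinite if $\phi_\ve$ explodes before $T$. Moreover:
\begin{enumerate}
\item $(\Phi,T^*)$ is a function of $\xi$ that depends only on $\lambda$, $u_0$ and the law of $\xi$. If $T^*<\infty$, then $\|\Phi\|_{\beta,T}\to\infty$ as $T\uparrow T^*$, for $\beta<\alpha$ close to $\alpha$.
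\item For some $\sigma>0$, all small $\ve$ and all $m<k$,
\[
|\EE F_\ve^{(m)}(\ve^\alpha Z^\ve)|\le\ve^{(k-m)\alpha+\sigma},\qquad|b_\ve|\le\ve^{\alpha+\sigma}.
\]
\item If $a+\alpha>0$, then $b_\ve=0$. If $k$ and $F$ are odd and $\xi_\ve$ is invariant in law under a change of sign, then $b_\ve=0$ and $c_{m,\ve}=0$ for even $m$.
\end{enumerate}
\end{theorem}

By Item 1 and Example~\ref{ex:moll}, $\Phi$ is also the limit of the solutions of $L\phi=\lambda\phi^k+\sum_{m<k}c'_{m,\ve}\phi^m+\varrho_\ve*\xi$, for suitable constants. This is the usual meaning of \eqref{limit}; an intrinsic one is given in Definition~\ref{def:sol}. Item 2 says that the lower Appell coefficients of the tuned microscopic reaction term, and the microscopic shift of the initial data, tend to zero. If $\xi_\ve$ converges only in law, Skorokhod's theorem reduces the problem to the above.

\begin{example}[Sharpness]\label{ex:sharp}
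Take $\xi_\ve=0$, $k$ odd and $F(u)=u^k\sin\log|u|$, which is odd and has bounded $k$-th derivative. Suppose that for some $c_{m,\ve}$ and all constant data $u_0$, the solutions of \eqref{macro} converge to those of an ordinary differential equation $\dot\Phi=H(\Phi)$ with polynomial $H$. They are monotone in time, so the convergence is locally uniform and $\int_0^tF_\ve(\phi_\ve)\to\int_0^tH(\Phi)$. If $|c_\ve|\to\infty$ along a subsequence, dividing by $|c_\ve|$ yields a nonzero polynomial that vanishes at every $u_0$. Hence $c_\ve$ is bounded. Along a subsequence we find that $u^k\sin(\log|u|+\theta_0)$ is a polynomial for some $\theta_0$, which is false. Thus $C^k$ cannot be weakened to $C^{k-1,1}$ in Theorem~\ref{thm:main}.
\end{example}

To state the result on the whole space, fix a large $M$ and put
\[
\ell_j=M^{-j},\qquad K_j=\ell_j^{2-D}K(\ell_j^{-1}\cdot),\qquad G_j=K_j-K_{j+1},\qquad Z_j=G_j*\xi_\ve^+ .
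\]
The effective force $V_j$ expresses $\one F_\ve(\phi_\ve)$ through the part of $\phi_\ve$ that lives on scales above $\ell_j$. Up to truncations and a small error it is defined by
\begin{equation}\label{heur}
V_j[\varphi]=V_{j+1}\big[\varphi+Z_j+G_j*V_j[\varphi]\big].
\end{equation}
We measure fields and forces in dimensionless norms. For a small $\gamma>0$ and $\kappa=\gamma/128$, set
\[
\|\varphi\|_j=\ell_j^{-\alpha}\|\varphi(\ell_j\cdot)\|_{C^4},\qquad\cB_j=\{\|\varphi\|_j\le\ell_j^{-\kappa}\},\qquad[f]_{j,x}=\ell_j^{2-\alpha}\sup_\psi|\langle f,\psi_x^{\ell_j}\rangle| .
\]
For an $m$-linear map $Y$ let $\|Y\|_{j,x}=\sup\{[Y(h_1,\dots,h_m)]_{j,x}:\|h_i\|_j\le1\}$. We write $V^{(m)}[\varphi]$ for the $m$-th derivative of $V$ in $\varphi$, and $\|V^{(m)}\|_{j,x}=\sup_{\varphi\in\cB_j}\|V^{(m)}[\varphi]\|_{j,x}$.

\begin{theorem}[Effective forces]\label{thm:force}
Assume \eqref{range} and Assumptions~\ref{ass:noise} and~\ref{ass:F}, without periodicity. For every sufficiently small $\gamma>0$ there are $M$, $j_1$ and constants $c_{m,\ve},b_\ve$ satisfying Items 2 and 3 above such that the effective forces $V_j$, $j_1\le j\le n(\ve)$, of Section~\ref{sec:flow} have the following properties. Here $n(\ve)\to\infty$.
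\begin{enumerate}
\item Surely, $\|V_j^{(m)}\|_{j,x}\le\ell_j^{a-(k+1-m)\gamma}$ for all $m\le k$ and all $x$.
\item With probability at least $1-2\ell_j^{D+4}$, no truncation at scale $j$ is active in $B(x,\ell_j)$.
\item For all $j\ge j_1$, $m\le k$ and $x$, we have $\|V_j^{(m)}-V_j^{*(m)}\|_{j,x}\to0$ in $L^2(\PP)$ as $\ve\to0$. The limits $V_j^*$ are functions of $\xi$ that depend only on $\lambda$ and the law of $\xi$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}

In passing from scale $j+1$ to scale $j$, the norm of $V^{(m)}$ grows by at most $CM^{2+(m-1)\alpha}$. The desired bound grows by about $M^a$. For $m=k$ these rates agree, and the leading part of $V^{(k)}$ is a multiplication operator that can be followed explicitly.

For $m<k$, the operator $V_j^{(m)}[\varphi]$ equals $V_{j+1}^{(m)}[0]$ up to an error controlled by $V_{j+1}^{(m+1)}$. The expectation of $V_{j+1}^{(m)}[0]$ consists of a local part, which is fixed by the counterterms, and a rest, which contracts. Its fluctuation is controlled by its derivative in the noise. As the noise is additive, that derivative is again generated by $V^{(m+1)}$, and it contracts because $a+s>0$. We give up a factor $\ell_j^{-\gamma}$ for each step down in $m$. This leaves room to truncate, so that all bounds hold surely and no integrability is lost.

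Running the same estimates for the difference of two flows gives universality. Finally, every solution nearly satisfies \eqref{heur} on all small scales, and this property determines the limit.

\section{Analytic framework}\label{sec:frame}

\subsection{Constants}

We first fix $\gamma$, small in terms of $d,s,k$, and put
\[
\bar a=a-(k+1)\gamma,\qquad g_{j,m}=\ell_j^{\bar a+m\gamma},\qquad g_j=g_{j,0}.
\]
In particular $\bar a>7a/8$ and $\bar a>s_-$, and $\bar a>-\alpha$ if $a+\alpha>0$. Note that $\alpha>-2$. Next we fix an integer $N\ge10/\bar a$ and put $R=2N+10$. Then we choose $M\ge2R$ large, and finally a large $j_1$. Only scales $j\ge j_1$ are considered.

Constants $C$ depend only on $d,s,k,\gamma$. Constants $C_M$ may depend also on $M$, $F$, $\lambda$ and the constants in Assumption~\ref{ass:noise}. The symbol $\vartheta$ stands for any quantity bounded by
\[
CM^{-\iota}+C_M\ell_j^{\iota}\qquad\text{for some }\iota=\iota(d,s,k,\gamma)>0 .
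\]
The finitely many $\vartheta$ that occur can be made as small as we like by choosing $M$ and then $j_1$. In particular $M$ does not depend on $F$ or on the noise.

\subsection{Change of scale}

A map $V$ is \emph{local at scale $j$} if the restriction of $V[\varphi]$ to an open set depends only on $\varphi$ and on the noise in the $R\ell_j$-neighbourhood of that set. For such maps, at the cost of a factor $C$, the norms $\|h_i\|_j$ in the definition of $\|\cdot\|_{j,x}$ can be taken over $B(x,2R\ell_j)$.

We write $\delta$ for the derivative in the noise, with $\varphi$ held fixed, in a continuous direction $\eta$. Norms of such derivatives include a supremum over $\eta$ in the unit ball of the norm dual to $\|\cdot\|_*$. We abbreviate
\[
\langle u\rangle=\Big(\fint_{B(x,2R\ell_j)}u(y)^2\,dy\Big)^{1/2},
\]
where $j$ and $x$ are those on the left-hand side of the estimate in question.

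Let $\varrho_j=\varrho_{\ell_j}$. Decomposing test functions with the partition of unity $1=\int\varrho_i(\cdot-y)\,dy$, for $i=j+1$ and $i=j$, we obtain
\begin{gather}
\|h\|_{j+1}\le M^\alpha\|h\|_j,\qquad[f]_{j,x}\le CM^{2-\alpha}\fint_{B(x,2\ell_j)}[f]_{j+1,y}\,dy,\label{scale}\\
[(\varrho_j*u)f]_{j,x}\le C_1\fint_{B(x,2\ell_j)}|u(y)|\,[f]_{j,y}\,dy,\qquad C_1=C_1(d).\label{mult}
\end{gather}
Taking $u=1$ in \eqref{mult} bounds local suprema of $[f]_{j,\cdot}$ by local averages. Since $G_j$ is smooth and supported in $B(0,\ell_j)$, we have $\|G_j*f\|_j\le C_M\sup_y[f]_{j,y}$, together with the local version of this bound.

By Arzel\`a--Ascoli, the unit ball of $C^4(\RR^{1+d})$ and the set of test functions each have a finite subset that is $M^{-4}$-dense for the norm of $C^3(B(0,3))$. We choose these two nets invariant under spatial reflection. For a family $\bY=(Y^m)_{m<k}$ of $m$-linear maps, put $\|\bY\|_{j,x}=\max_m\|Y^m\|_{j,x}/g_{j,m}$. Let $X_{j,x}(\bY)$ be the finite vector with entries
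\[
g_{j,m}^{-1}\,\ell_j^{2-\alpha}\big\langle Y^m(h_1^{j,x},\dots,h_m^{j,x}),\psi_x^{\ell_j}\big\rangle,\qquad h^{j,x}=\ell_j^\alpha h(\ell_j^{-1}(\cdot-x)),
\]
where $m<k$ and $h_i,\psi$ run through the nets. Its maximum norm satisfies $|X_{j,x}(\bY)|\le\|\bY\|_{j,x}$.

\begin{lemma}[Change of scale]\label{lem:scale}
If the $m$-linear map $Y$ and the family $\bY$ are local at scale $j+1$, then
\begin{align}
\|Y\|_{j,x}&\le CM^{2+(m-1)\alpha}\langle\|Y\|_{j+1,\cdot}\rangle,\label{tr1}\\
\|\delta Y\|_{j,x}&\le CM^{m\alpha+s_-}\langle\|\delta Y\|_{j+1,\cdot}\rangle,\label{tr2}\\
\|\bY\|_{j,x}&\le|X_{j,x}(\bY)|+\vartheta\langle\|\bY\|_{j+1,\cdot}\rangle.\label{net}
\end{align}
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{scale}. In the decomposition behind \eqref{scale}, the derivative in the noise of the piece centred at $y$ is supported in $B(y,2R\ell_{j+1})$. Lemma~\ref{lem:star}(c) therefore gains a factor $M^{-D/p}$, and $2-\alpha-D/p=s_-$ gives \eqref{tr2}.

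For \eqref{net}, replace the $h_i$ and $\psi$ by nearest net elements, one at a time. The difference has derivatives of order at most three bounded by $M^{-4}$ and fourth derivatives bounded by $2$. After rescaling to scale $j+1$, all of these are at most $2M^{-4}$. Each replacement thus costs $CM^{-4}$ times the right-hand side of \eqref{tr1}, and $(m-1)\alpha-2<0$.
\end{proof}

Since $g_{j+1,m}\le M^{-\bar a}g_{j,m}$ and $\bar a>s_-$, the factor in \eqref{tr2} satisfies
\begin{equation}\label{tr3}
CM^{m\alpha+s_-}g_{j+1,m}\le\vartheta g_{j,m}.
\end{equation}

\subsection{The local part of an expectation}

Call a deterministic family $\bY$ of symmetric multilinear maps \emph{homogeneous at scale $j$} if
\begin{itemize}
\item it is local at scale $j$ and its values are supported in $\{x_0\ge0\}$;
\item it commutes with spatial translations and with spatial reflection;
\item on the \emph{bulk} $\{x_0>R^2\ell_j^2\}$ it agrees with a family that also commutes with time translations.
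\end{itemize}
Then $Y^m(1,\dots,1)$ equals a constant $m!\mu^m$ on the bulk. Moreover $Y^0-\mu^0\one$ is a compactly supported distribution in $x_0$ alone. Let $\nu$ be its total mass. We put $\mu(\bY)=(\mu^0,\dots,\mu^{k-1},\nu)$ and
\[
|\mu|_j=\ell_j^{-\gamma/2}\max\Big\{\max_{m<k}\frac{\ell_j^{2+(m-1)\alpha}|\mu^m|}{g_{j,m}},\ \frac{\ell_j^{-\alpha}|\nu|}{g_j}\Big\}.
\]
\emph{If $a+\alpha>0$, the component $\nu$ is omitted throughout.} Every remaining component is weighted by a power of $\ell_j$ with exponent at least $\gamma$. Hence
\begin{equation}\label{weights}
|\mu|_{j+1}\le\tfrac12|\mu|_j,\qquad|\mu|_j\le C_M|\mu|_{j+1}.
\end{equation}
Below, $\Sigma$ is the surface measure on $\{x_0=0\}$. We identify a function $P$ with the map $(h_1,\dots,h_m)\mapsto Ph_1\cdots h_m$.

\begin{lemma}[Local part]\label{lem:loc}
If $\bY$ is homogeneous at scale $j$, respectively at scale $j+1$, then
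\begin{align}
|\mu(\bY)|_j&\le C\ell_j^{-\gamma/2}\sup_x\|\bY\|_{j,x},\label{loc1}\\
\sup_x\|\bY\|_{j,x}&\le\vartheta\sup_x\|\bY\|_{j+1,x}+C\ell_j^{\gamma/2}|\mu(\bY)|_j.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{loc1}, test $Y^m(1,\dots,1)$ in the bulk, and test $Y^0-\mu^0\one$ with a function that does not depend on time in the layer $0\le x_0\le R^2\ell_j^2$.

For \eqref{loc2} let $\Lambda=\sup_x\|\bY\|_{j+1,x}$ and $Y^\circ=Y^m-m!\mu^m\one$. By \eqref{loc1}, $\|Y^\circ\|_{j+1,y}\le C\Lambda g_{j+1,m}$. In the bulk $Y^\circ(1,\dots,1)=0$. Consequently $Y^\circ(x_i,1,\dots,1)$, for $1\le i\le d$, is constant there, and it vanishes by reflection symmetry. Let $\|h_i\|_j\le1$ and $y_0>4R^2\ell_{j+1}^2$. Expand each $h_i$ at $y$ to first order in space. In the local norm at scale $j+1$, the linear term is smaller than $M^\alpha$ by a factor $CM^{-1}$, and the remainder by a factor $CM^{-2}$. Therefore
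\[
[Y^\circ(h_1,\dots,h_m)]_{j+1,y}\le CM^{m\alpha-2}\Lambda g_{j+1,m}.
\]
The left-hand side vanishes for $y_0<-\ell_{j+1}^2$. The remaining $y$ fill a fraction at most $CM^{-2}$ of $B(x,2\ell_j)$. So \eqref{scale} gives $\|Y^\circ\|_{j,x}\le CM^{(m-1)\alpha}\Lambda g_{j+1,m}$. This is at most $\vartheta\Lambda g_{j,m}$ if $m\ge1$, and also if $m=0$ and $a+\alpha>0$.

If $m=0$ and $a+\alpha\le0$, then $Y^\circ-\nu\Sigma$ annihilates functions of $\bar x$. We may thus subtract from the test function its value at time zero. This gains another factor $CM^{-2}$ on the layer, which suffices because $\alpha>-2$. The subtracted local terms contribute the last term of \eqref{loc2}.
\end{proof}

\section{The effective force}\label{sec:flow}

This section is deterministic: the noise, denoted by $\xi$, is any continuous function. A \emph{flow} is a finite sequence $V_n,V_{n-1},\dots,V_{j_1}$ generated from a \emph{seed} $V_n$ by a truncated version of \eqref{heur}.

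\subsection{The recursion}

Let $\theta\colon\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Fix $r$ with $H^r\subset C^4$ and put
\[
\hat Z_j=Z_j\cdot(\varrho_j*\theta(z_j)),\qquad z_j(y)=\ell_j^{2\kappa}\|\ell_j^{-\alpha}Z_j(y+\ell_j\cdot)\|^2_{H^r(B(0,2))}.
\]
By Lemma~\ref{lem:star}, $\delta Z_j$ and its derivatives are bounded by $C_M$ in dimensionless units. Hence $|\delta\theta(z_j)|\le C_M\ell_j^\kappa$, and
\begin{equation}\label{Zhat}
\|\hat Z_j\|_j\le C\ell_j^{-\kappa},\qquad\|\delta\hat Z_j\|_j\le C_M .
\end{equation}

Let $t_0=1/(3C_1)$. Choose a smooth $[0,1]$-valued function $\Theta$ of the vector $X$ that equals $1$ for $|X|\le t_0$, is supported in $|X|\le2t_0$, is invariant under signed permutations of the coordinates, and is $C$-Lipschitz for the maximum norm. A mollified function of $|X|$ will do. Its second derivatives are bounded by $C_M$.

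Given $V_{j+1}$, define $U_0=0$ and
\begin{equation}\label{iter}
U_{i+1}[\varphi]=V_{j+1}\big[\varphi+\hat Z_j+G_j*U_i[\varphi]\big].
\end{equation}
Put $S_j\varphi=\varphi+\hat Z_j+G_j*U_{N-1}[\varphi]$ and $\tilde V_j[\varphi]=U_N[\varphi]=V_{j+1}[S_j\varphi]$. Finally,
\begin{equation}\label{step}
\bY_{j+1}=(V_{j+1}^{(m)}[0])_{m<k},\quad X_j(y)=X_{j,y}(\bY_{j+1}),\quad\chi_j=\varrho_j*\Theta(X_j),\quad V_j=\chi_j\tilde V_j .
\end{equation}
If $V_{j+1}$ is local at scale $j+1$, then $V_j$ is local at scale $j$, since $N(\ell_j+R\ell_{j+1})+4\ell_j\le R\ell_j$. The recursion also preserves \emph{causality}: on $\{x_0\le\tau\}$, $V_j[\varphi]$ depends on $\varphi$ only through its restriction to that set. A truncation is \emph{active} where $\chi_j\ne1$ or $\hat Z_j\ne Z_j$.

\subsection{The seeds}

Seeds depend on a parameter $c=(c_0,\dots,c_{k-1},b)$ with $|c|_n\le2$. We put $b=0$ if $a+\alpha>0$. The \emph{polynomial seed} at scale $n$ is
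\[
V_n[\varphi]=\one\Big(\lambda\varphi^k+\sum_{m<k}c_m\varphi^m\Big)+b\Sigma,\qquad\text{and we put }P_n[\varphi]=k!\lambda\one .
\]

For the \emph{microscopic seed}, let $n=n(\ve)$ be the largest integer with $\ell_n^\alpha\le\ve^{\alpha+4\kappa}$. Then $\ve\le\ell_n\le\ve^{1/2}$ for small $\ve$. Fix an even $q$ with $|F^{(m)}(u)|\lesssim1+|u|^q$ for $m\le k$, and put $\kappa'=\kappa/(q+1)$. Let $\mathrm{cl}$ be a smooth odd function with $0\le\mathrm{cl}'\le1$, $|\mathrm{cl}|\le2\ve^{-\kappa'}$ and $\mathrm{cl}(u)=u$ for $|u|\le\ve^{-\kappa'}$. With a constant $A$ to be fixed in Lemma~\ref{lem:noise}, define
\[
Z_n=K_n*\xi^+,\quad z=\mathrm{cl}(\ve^{-\alpha}Z_n),\quad z_n(y)=\frac1A\fint_{B(y,3\ell_n)}z^q,\quad\hat Z_n=\ve^\alpha z\cdot(\varrho_n*\theta(z_n)).
\]
At this one scale $Z_n$ thus contains all finer scales. By Lemma~\ref{lem:star}, $(\fint_{B(x,3\ell_n)}|\delta z|^p)^{1/p}\le C\ve^{4\kappa}$. Hence $|\delta z_n|\le C_M\ve^{3\kappa}$ and
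\begin{equation}\label{Zn}
\fint_{B(x,\ell_n)}|\ve^{-\alpha}\hat Z_n|^q\le CA,\qquad\ell_n^{-\alpha}\Big(\fint_{B(x,\ell_n)}|\delta\hat Z_n|^p\Big)^{1/p}\le C_M\ve^{-\kappa}.
\end{equation}
With $F_\ve$ as in \eqref{macro} and $c_{m,\ve}=c_m$, put $U_0=b\Sigma$ and
\begin{equation}\label{seed}
U_{i+1}[\varphi]=\one F_\ve\big(\varphi+\hat Z_n+K_n*U_i[\varphi]\big)+b\Sigma,\qquad V_n=U_N .
\end{equation}
Let $P_n[\varphi]=\one F_\ve^{(k)}(\varphi+\hat Z_n+K_n*U_{N-1}[\varphi])$.

Both seeds are causal and local at scale $n$. For either of them we split off the leading part of the top derivative by
\[
P_j[\varphi]=\chi_jP_{j+1}[S_j\varphi],\qquad Q_j=V_j^{(k)}-P_j .
\]
For polynomial seeds $P_j$ does not depend on $\varphi$.

\subsection{Deterministic bounds}

\begin{proposition}[Bounds on the flow]\label{prop:det}
For both seeds, all $j_1\le j\le n$ and all $x$,
\begin{equation}\label{bounds}
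\|V_j^{(m)}\|_{j,x}\le g_{j,m}\ \ (m\le k),\quad\|\delta V_j^{(m)}\|_{j,x}\le\ell_j^{\gamma/2}g_{j,m}\ \ (m<k),\quad\|Q_j\|_{j,x}\le\ell_j^{3a/2}.
\end{equation}
For polynomial seeds the second bound also holds for $m=k$, and $\|V_j^{(k+1)}\|_{j,x}\le\ell_j^{3a/2}$.
\end{proposition}

\begin{proof}
We argue by downward induction on $j$, beginning with the induction step.

\textbf{Step 1 (chain rule).} Let $\varphi\in\cB_j$. By induction on $i$, using \eqref{scale} and \eqref{Zhat}, we have $[U_i[\varphi]]_{j,x}\le C_Mg_j$, and all arguments in \eqref{iter} satisfy
\begin{equation}\label{args}
\|\varphi+\hat Z_j+G_j*U_i[\varphi]\|_{j+1}\le M^\alpha(C\ell_j^{-\kappa}+C_Mg_j)\le\vartheta\ell_{j+1}^{-\kappa}.
\end{equation}
In particular they lie in $\cB_{j+1}$. The chain rule writes each derivative of $U_i$ as a sum over a bounded number of rooted trees. A vertex is some $V_{j+1}^{(l)}$ or $\delta V_{j+1}^{(l)}$, evaluated at one of these arguments. An edge is a convolution with $G_j$, and the inputs are the $h_i$ and $\delta\hat Z_j$. No vertex has higher total order than the derivative being computed. Each vertex contributes a factor $C_Mg_j$. Separating the trees with one vertex, we get
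\begin{equation}\label{trees}
\begin{aligned}
\tilde V_j^{(m)}[\varphi]&=V_{j+1}^{(m)}[S_j\varphi]+O(g_j^2),\\
\delta\tilde V_j^{(m)}[\varphi]&=(\delta V_{j+1}^{(m)})[S_j\varphi]+V_{j+1}^{(m+1)}[S_j\varphi](\delta\hat Z_j,\cdot)+O(g_j^2).
\end{aligned}
\end{equation}
Here $O(g_j^2)$ has norm at most $C_Mg_j^2\le C_M\ell_j^{7a/4}$.

\textbf{Step 2 (bounds before truncation).} For $m<k$, integrate $V_{j+1}^{(m+1)}$ along the segment from $0$ to $S_j\varphi$. Since $\ell_j^{-\kappa}g_{j,m+1}\le\ell_j^{3\gamma/4}g_{j,m}$, this gives
\begin{equation}\label{freeze}
\|\tilde V_j^{(m)}[\varphi]-Y_{j+1}^m\|_{j,x}\le C_M\ell_j^{3\gamma/4}g_{j,m}.
\end{equation}
From \eqref{trees}, \eqref{tr2} and \eqref{tr3},
\begin{equation}\label{dX}
\|\delta\tilde V_j^{(m)}\|_{j,x}\le\vartheta\ell_j^{\gamma/2}g_{j,m},\qquad|\delta X_j(x)|\le\vartheta\ell_j^{\gamma/2}.
\end{equation}
Let $\tilde Q_j[\varphi]=\tilde V_j^{(k)}[\varphi]-P_{j+1}[S_j\varphi]=Q_{j+1}[S_j\varphi]+O(g_j^2)$. By \eqref{tr1},
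\[
\|\tilde Q_j\|_{j,x}\le CM^a\ell_{j+1}^{3a/2}+C_Mg_j^2\le\vartheta\ell_j^{3a/2}.
\]
For polynomial seeds the same computation applies to $\tilde V_j^{(k+1)}$, and \eqref{dX} holds for $m=k$ as well.

Step 4 provides a function $\bar P$ with $|P_n[\varphi]|\le\bar P$ on $\cB_n$ and $\fint_{B(x,\ell_n)}\bar P\le C_M$ for all $x$. As $0\le\chi_i\le1$, it also dominates $P_{j+1}[S_j\varphi]$. A function $P$, viewed as a $k$-linear map, satisfies
\begin{equation}\label{multnorm}
\|P\|_{j,x}\le C\ell_j^a\fint_{B(x,\ell_j)}|P| .
\end{equation}
Hence $\|\tilde V_j^{(k)}\|_{j,x}\le C_M\ell_j^a\le\vartheta g_{j,k}$.

\textbf{Step 3 (truncation).} By \eqref{net}, \eqref{freeze} and Step 2,
\begin{equation}\label{onsupp}
X_j(y)\in\operatorname{supp}\Theta\quad\Longrightarrow\quad\|\tilde V_j^{(m)}\|_{j,y}\le3t_0\,g_{j,m}\quad(m\le k).
\end{equation}
Now \eqref{mult} gives the first and third bounds in \eqref{bounds}, and the bound on $V_j^{(k+1)}$. The second bound follows from \eqref{mult}, \eqref{dX}, \eqref{onsupp} and
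\begin{equation}\label{deltaV}
\delta V_j^{(m)}=\int\varrho_j(\cdot-y)\Big(\Theta(X_j(y))\,\delta\tilde V_j^{(m)}+\nabla\Theta(X_j(y))\cdot\delta X_j(y)\ \tilde V_j^{(m)}\Big)dy .
\end{equation}

\textbf{Step 4 (the seeds).} For a polynomial seed, $\delta V_n=0$, $Q_n=0$ and
\[
\|V_n^{(m)}\|_{n,x}\le C_M\ell_n^{a-(k-m)\kappa}+C\ell_n^{\gamma/2}g_{n,m}\le g_{n,m}.
\]
For a microscopic seed, let $|u|\le4\ve^{\alpha-\kappa'}$. Then $\ell_n^{-\alpha}|u|\le C_M\ve^{-5\kappa}\le\ell_n^{-\gamma/8}$, and
\[
\ell_n^{2+(m-1)\alpha}\ve^{(k-m)\alpha}|F^{(m)}(\ve^{-\alpha}u)|\le C_M\ell_n^a\ve^{-4\kappa(k-m)-\kappa}\le\ell_n^{a-(k+1-m)\gamma/8}.
\]
Using $|c|_n\le2$ and setting $c_k=0$, we deduce for $m\le k$ that
\begin{equation}\label{Fbound}
\ell_n^{2+(m-1)\alpha}|F_\ve^{(m)}(u)-m!c_m|\le C\ell_n^{7\gamma/8}g_{n,m},\qquad\ell_n^{2+(m-1)\alpha}|c_m|\le2\ell_n^{\gamma/2}g_{n,m}.
\end{equation}
We have $\|K_n\|_{L^1}\le\ell_n^2$ and $|K_n*b\Sigma|\le|b|\le\ell_n^\alpha g_n$. By induction on $i$, for $\varphi\in\cB_n$,
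\begin{equation}\label{smallarg}
|K_n*U_i[\varphi]|\le C\ell_n^\alpha g_n,\qquad|\varphi+K_n*U_i[\varphi]|\le\ve^{\alpha+\kappa}.
\end{equation}
So \eqref{Fbound} applies to all arguments in \eqref{seed}. Expand as in Step 1, now in supremum norms and, for the one input $\delta\hat Z_n$, in the local $L^p$ norm of \eqref{Zn}. Trees with several vertices contribute $C_Mg_n^2$, times $\ve^{-\kappa}$ in the presence of $\delta$. The one-vertex tree contributes $C\ell_n^{\gamma/2}g_{n,m}$ to $V_n^{(m)}$ and $C_M\ve^{-\kappa}\ell_n^{\gamma/2}g_{n,m+1}$ to $\delta V_n^{(m)}$. This proves \eqref{bounds}. By \eqref{Zn} and \eqref{smallarg} we may take $\bar P=C_M(1+|\ve^{-\alpha}\hat Z_n|^q)$.
\end{proof}

\section{Choice of the counterterm}\label{sec:counter}

From now on the noise is random and satisfies Assumption~\ref{ass:noise}. The entries of $X_j(y)$ are finite compositions of convolutions and pointwise $C^1$ maps, because they involve at most $k-1$ derivatives of $F$. By Proposition~\ref{prop:det} they are admissible functionals.

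The construction commutes with spatial translations and reflection. In the bulk it agrees, by locality, with the construction in which $\one$ is replaced by $1$ and $b$ by $0$. Hence $\EE\bY_j$ is homogeneous at scale $j$, and we define the \emph{running couplings}
\[
\mu_j=\mu(\EE\bY_j),\qquad j_1\le j\le n .
\]
A flow is \emph{tuned} if $|\mu_j|_j\le2$ for all these $j$. For a polynomial seed $\mu_n=c$. For a microscopic seed, \eqref{Fbound}, Step 4 above and \eqref{loc1} give $|\mu_n-c|_n\le C_M\ell_n^{3\gamma/8}$. In both cases
\begin{equation}\label{firstinc}
|\mu_n-c|_n\le1 .
\end{equation}

\begin{lemma}[Truncation of the noise]\label{lem:noise}
For a suitable $A=C_M$, the probability that $\hat Z_j\ne Z_j$ somewhere in $B(x,\ell_j)$ is at most $\ell_j^{D+4}$, for every $j\le n$. Moreover, for microscopic seeds put $P^\circ=\one F^{(k)}(\ve^{-\alpha}\hat Z_n)$. Then $P^\circ(x)$ is bounded in $L^4(\PP)$ and, in $L^2(\PP)$ as $\ve\to0$,
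\begin{equation}\label{lln}
\sup_{\varphi\in\cB_n}|P_n[\varphi]-P^\circ|(x)\to0,\qquad\langle P^\circ-k!\lambda\one,\psi(\cdot-x)\rangle\to0\quad(\psi\in C_c).
\end{equation}
All of this is uniform in $x$ and $c$.
\end{lemma}

\begin{proof}
By \eqref{linear} and Lemma~\ref{lem:star}, the dimensionless Sobolev norms of $G_j*\xi_\ve^+$ on balls of radius $4\ell_j$ have all moments bounded uniformly in $j$. Markov's inequality settles the case $j<n$.

Write $K_n=K_{n'}+\sum_{n\le i<n'}G_i$ with $\ell_{n'}$ comparable to $\ve$, and use the moment bound of Assumption~\ref{ass:noise} for $K_{n'}$. It follows that $\ve^{-\alpha}\sup_{B(x,\ve)}|Z_n|$ has uniformly bounded moments of all orders. So, up to a probability smaller than any power of $\ve$, $\mathrm{cl}$ is inactive on $B(x,\ell_n)$. On $B(x,2\ell_n)$, $z_n$ is at most $CA^{-1}\fint_{B(x,5\ell_n)}z^q$. This functional has mean at most $1/2$ if $A$ is large, and derivative at most $C_M\ve^{3\kappa}$. Now apply \eqref{conc}.

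The moment bounds, \eqref{smallarg}, and the continuity and growth of $F^{(k)}$ give the $L^4$ bound and the first limit in \eqref{lln}. For the second limit we may replace $\hat Z_n$ by $K_n*\xi_\ve$, since the two agree with high probability for $x_0>\ell_n^2$. Up to an error that is arbitrarily small uniformly in $\ve$, we may also replace $F^{(k)}$ by some $H\in C_c^1$. By \eqref{sg} and Lemma~\ref{lem:star}, the standard deviation of $\int\one\psi(\cdot-x)H(\ve^{-\alpha}K_n*\xi_\ve)$ is $O(\ve^{-\alpha}\ell_n^{2-s_-})\to0$. Finally $\ve^{-\alpha}(K-K_n)*\xi_\ve=O(\ve^{4\kappa})$ in $L^2(\PP)$, so $\EE H(\ve^{-\alpha}K_n*\xi_\ve)-\EE H(Z^\ve)\to0$.
\end{proof}

\begin{proposition}[Truncation of the force]\label{prop:inactive}
Let $j<n$ and $|\mu_{j+1}|_{j+1}\le2$. Then
\[
\PP\big(\chi_j\not\equiv1\text{ on }B(x,\ell_j)\big)\le\ell_j^{D+4},\qquad|\mu_j-\mu_{j+1}|_j\le1 .
\]
\end{proposition}

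\begin{proof}
By \eqref{loc2}, \eqref{bounds} and \eqref{weights}, $|\EE X_j(y)|\le\vartheta+C_M\ell_j^{\gamma/2}\le\vartheta$. By \eqref{dX} and \eqref{conc}, $|X_j(y)-\EE X_j(y)|\le\ell_j^{\gamma/4}$ outside an event of probability $C_M\exp(-\ell_j^{-\gamma/4}/C_M)$. Then \eqref{net} gives $\|\bY_{j+1}\|_{j,y}\le\vartheta$. Use this at a bounded number of points $y$ whose balls $B(y,\ell_j/2)$ cover $B(x,3\ell_j)$. A finite partition of unity yields $|X_j(y)|\le\|\bY_{j+1}\|_{j,y}\le C\vartheta\le t_0$ for all $y\in B(x,2\ell_j)$. This proves the first claim. Next,
\begin{equation}\label{inc}
Y_j^m-Y_{j+1}^m=(\chi_j-1)\tilde V_j^{(m)}[0]+\big(\tilde V_j^{(m)}[0]-Y_{j+1}^m\big),
\end{equation}
and $\|\tilde V_j^{(m)}\|_{j,x}\le C_Mg_{j,m}$. The first claim, \eqref{freeze} and \eqref{loc1} give $|\mu_j-\mu_{j+1}|_j\le C_M\ell_j^{\gamma/4}\le1$.
\end{proof}

\begin{proposition}[Existence of counterterms]\label{prop:tune}
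Let $|\mu|_{j_1}\le1$. For either seed there is $c$ with $|c|_n\le2$ such that $\mu_{j_1}=\mu$ and $|\mu_j|_j\le1$ for all $j_1\le j\le n$.
\end{proposition}

\begin{proof}
Put $\mu_{n+1}=c$. Let $\pi_j$ be the coordinatewise projection onto the unit ball of $|\cdot|_j$, and let
\[
\mu_j^\sharp(c)=\mu+\sum_{j_1\le i<j}\pi_i\big(\mu_{i+1}(c)-\mu_i(c)\big).
\]
By \eqref{weights} and induction, $|\mu_j^\sharp|_j\le1$ and $|\mu_{j+1}^\sharp|_j\le2$. The $\mu_j$ are continuous in $c$ by dominated convergence. So Brouwer's theorem gives a fixed point $c=\mu^\sharp_{n+1}(c)$ in $\{|c|_n\le2\}$.

By \eqref{firstinc} the projection $\pi_n$ has no effect, whence $\mu_n=\mu_n^\sharp$. If $\mu_{j+1}=\mu_{j+1}^\sharp$, then Proposition~\ref{prop:inactive} shows that $\pi_j$ has no effect, whence $\mu_j=\mu_j^\sharp$. Downward induction concludes the proof.
\end{proof}

Suppose that $k$ and $F$ are odd and the noise is sign-symmetric. Call a vector \emph{odd} if its components with even $m$ and its component $\nu$ (or $b$) vanish. For odd $c$ the flow changes sign under $(\varphi,\xi)\mapsto(-\varphi,-\xi)$, so all $\mu_j$ are odd. For odd $\mu$ the proof can therefore be run in the subspace of odd $c$.

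\begin{lemma}[Size of the counterterms]\label{lem:size}
Tuned microscopic flows satisfy Item 2 of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The bound on $b$ follows from $|b|\le\ell_n^\alpha g_n$. Fix $m<k$ and choose $j\le n$ with $\ell_j$ comparable to $\ve^{1-\sqrt\gamma}$. Define $P_i^m$ and $Q_i^m$ as $P_i$ and $Q_i$, with $m$ derivatives in place of $k$, and disregard the term $b\Sigma$, which vanishes in the bulk. By \eqref{trees}, \eqref{tr1} and \eqref{mult},
\[
\sup_x\|Q_i^m\|_{i,x}\le M^4\sup_x\|Q_{i+1}^m\|_{i+1,x}+C_Mg_i^2,\qquad\sup_x\|Q_n^m\|_{n,x}\le C_Mg_n^2 .
\]
Hence $\|Q_j^m\|_{j,x}\le C_M(\ell_j/\ell_n)^4g_n^2\le\ve^{3a/2}$, as $\gamma$ is small. Since $\ell_j^{-2-(m-1)\alpha}\le\ve^{(k-m)\alpha-a}$, we get at a point of the bulk
\[
m!\mu_j^m=\EE\big[\chi_j\cdots\chi_{n-1}F_\ve^{(m)}(u)\big]+O(\ve^{(k-m)\alpha+a/2}),\qquad u=\sum_{i=j}^n\hat Z_i+O(\ell_n^\alpha g_j).
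\]
Outside an event of probability $\ve^2$, no truncation is active at this point and $\sum_i\hat Z_i=K_j*\xi_\ve$. Moreover $(K-K_j)*\xi_\ve=O(\ell_j^\alpha)$ in all $L^q(\PP)$. Thus $\ve^{-\alpha}(u-K*\xi_\ve)=O(\ve^{|\alpha|\sqrt\gamma})$ in all $L^q(\PP)$, off that event. As $|c|_n\le2$,
\[
|F_\ve^{(l)}(v)|\lesssim\ve^{(k-l)\alpha-(k+1)\gamma}(1+|\ve^{-\alpha}v|^{q+k})\qquad(l\le k).
\]
It follows that $m!\mu_j^m-\EE F_\ve^{(m)}(\ve^\alpha Z^\ve)=O(\ve^{(k-m)\alpha+|\alpha|\sqrt\gamma-(k+1)\gamma})$. By $|\mu_j|_j\le2$, the coupling $\mu_j^m$ obeys the same bound. Finally $|\alpha|\sqrt\gamma>(k+1)\gamma$.
\end{proof}

\section{Convergence of the effective forces}\label{sec:conv}

\subsection{Comparison of two flows}

A sequence of flows is \emph{regular} if they are tuned, their seed scales tend to infinity, their noises satisfy the three bullet points of Assumption~\ref{ass:noise} uniformly, and the seeds are either all polynomial with coefficient $\lambda$ or all microscopic with Assumption~\ref{ass:F}.

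\begin{proposition}[Comparison]\label{prop:compare}
Let $V,V'$ run through two regular sequences, driven term by term by the same noise, with $V'$ polynomial. If $\mu_{j_1}-\mu'_{j_1}\to0$, then $\|V_j^{(m)}-V_j'^{(m)}\|_{j,x}\to0$ in $L^2(\PP)$, uniformly in $x$, for all $j\ge j_1$ and $m\le k$.
\end{proposition}

\begin{proof}
Write $\df$ for the difference between an unprimed and a primed object, and put
\[
w_j(x)=\max\Big\{\max_{m\le k}\frac{\|\df V_j^{(m)}\|_{j,x}}{g_{j,m}},\ \max_{m<k}\frac{\|\df\delta V_j^{(m)}\|_{j,x}}{\ell_j^{\gamma/4}g_{j,m}},\ \frac{\|\df Q_j\|_{j,x}}{\ell_j^{3a/2}}\Big\}\le2 .
\]
Note the exponent $\gamma/4$ in place of $\gamma/2$. Let
\[
\sd_j=\sup_x\EE^{1/2}w_j(x)^2,\qquad\se_j=\sup_x\EE^{1/2}\|\df\bY_{j+1}\|_{j,x}^2 .
\]
Local averages of $w_{j+1}$ have $L^2(\PP)$ norm at most $\sd_{j+1}$. For fixed $j$ we may assume that $j$ is smaller than both seed scales, so that $\hat Z_j$ is common to both flows.

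\textbf{Step 1 (chain rule).} Compare the tree expansions of the two flows by exchanging one vertex at a time, using
\[
V^{(l)}[u]-V'^{(l)}[u']=(\df V^{(l)})[u]+\int_0^1V'^{(l+1)}[u'+t(u-u')](u-u',\cdot)\,dt
\]
and its analogue with $\delta$. Only the polynomial flow is differentiated once more, and Proposition~\ref{prop:det} provides these derivatives. By induction on $i$, corresponding arguments in \eqref{iter} differ locally by at most $C_Mg_j\langle w_{j+1}\rangle$. Hence \eqref{trees} holds with $\df\tilde V_j$ and $\df V_{j+1}$ in place of $\tilde V_j$ and $V_{j+1}$, with errors of norm $C_Mg_j^2\langle w_{j+1}\rangle$. The same is true for $\df\tilde Q_j$, because $Q'_{j+1}$ has derivative $V_{j+1}'^{(k+1)}$. Step 2 of the proof of Proposition~\ref{prop:det} now gives, for $m<k$,
\begin{equation}\label{diff}
\begin{aligned}
\|\df\tilde V_j^{(m)}[\varphi]-\df Y_{j+1}^m\|_{j,x}&\le C_M\ell_j^{3\gamma/4}g_{j,m}\langle w_{j+1}\rangle,&\quad|\df\delta X_j(x)|&\le\vartheta\ell_j^{\gamma/4}\langle w_{j+1}\rangle,\\
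\|\df\delta\tilde V_j^{(m)}\|_{j,x}&\le\vartheta\ell_j^{\gamma/4}g_{j,m}\langle w_{j+1}\rangle,&\quad\|\df\tilde Q_j\|_{j,x}&\le\vartheta\ell_j^{3a/2}\langle w_{j+1}\rangle.
\end{aligned}
\end{equation}

\textbf{Step 2 (running couplings).} Take the difference of \eqref{inc} for the two flows. The last bracket is estimated in \eqref{diff}. The difference of the first terms has norm at most $C_Mg_{j,m}\langle w_{j+1}\rangle$. It vanishes unless $\chi_j$ or $\chi_j'$ is active in $B(x,\ell_j)$. By Cauchy--Schwarz, Proposition~\ref{prop:inactive} and \eqref{loc1},
\[
|\df\mu_j-\df\mu_{j+1}|_j\le C_M\ell_j^{\gamma/4}\sd_{j+1}\le\sd_{j+1}.
\]
Summing with \eqref{weights},
\begin{equation}\label{dmu}
|\df\mu_{j+1}|_j\le|\df\mu_{j_1}|_{j_1}+\sum_{i=j_1}^j2^{i-j}\sd_{i+1}.
\end{equation}

\textbf{Step 3 (spectral gap).} By \eqref{sg} applied to each entry, and \eqref{diff}, we have $\EE^{1/2}|\df X_j-\EE\df X_j|^2\le C_M\ell_j^{\gamma/4}\sd_{j+1}$. We bound $\EE\df X_j$ by \eqref{loc2} and then use \eqref{net}. The result is
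\begin{equation}\label{ej}
\se_j\le\vartheta\big(\sd_{j+1}+|\df\mu_{j+1}|_j\big).
\end{equation}

\textbf{Step 4 (truncation).} Let $m<k$ and fix $y$. If neither $X_j(y)$ nor $X_j'(y)$ lies in $\operatorname{supp}\Theta$, then $y$ contributes nothing to \eqref{step} and \eqref{deltaV}. By symmetry suppose that $X_j(y)$ does, so that \eqref{onsupp} applies to $\tilde V_j$. Dropping indices, we write
\begin{align*}
\df(\Theta\tilde V)&=\Theta(X')\,\df\tilde V+(\df\Theta)\,\tilde V,\qquad\text{and likewise for $\delta\tilde V$ and $\tilde Q$,}\\
\df(\nabla\Theta\cdot\delta X\ \tilde V)&=\nabla\Theta(X')\cdot\delta X'\ \df\tilde V+\nabla\Theta(X')\cdot\df\delta X\ \tilde V+(\df\nabla\Theta)\cdot\delta X\ \tilde V .
\end{align*}
We have $|\df\Theta|\le C|\df X|$ and $|\df X|\le\|\df\bY_{j+1}\|_{j,y}$. The last term involves second derivatives of $\Theta$ and is bounded by $C_M|\df X|\ell_j^{\gamma/2}g_{j,m}\le\vartheta|\df X|\ell_j^{\gamma/4}g_{j,m}$. All other terms are covered by \eqref{dX} and \eqref{diff}. By \eqref{mult}, every entry of $w_j$ except that of $\df V_j^{(k)}$ has $L^2(\PP)$ norm at most $C\se_j+\vartheta\sd_{j+1}$.

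\textbf{Step 5 (top order).} It remains to estimate $\df P_j$. Put $\chi_{j,I}=\prod_{j\le i<I}\chi_i$. If $V$ is polynomial, put $P^\circ=k!\lambda\one$. For a fixed $I>j$,
\[
\df P_j=\chi_{j,n}(P_n[\,\cdot\,]-P^\circ)+(\chi_{j,n}-\chi_{j,I})P^\circ+\chi_{j,I}(P^\circ-k!\lambda\one)+k!\lambda\one(\chi_{j,I}-\chi'_{j,n'}).
\]
The first term tends to zero by \eqref{multnorm} and \eqref{lln}. The second is $O(\ell_I)$ in $L^2(\PP)$, since $\EE^{1/4}|1-\chi_i|^4\le\ell_i$. The third tends to zero by \eqref{lln}. Indeed, after translation, $\chi_{j,I}h_1\cdots h_k\psi_x^{\ell_j}$ ranges over a deterministic compact set of continuous functions, and $P^\circ$ is bounded in $L^4(\PP)$. For the last term use $\EE^{1/2}|\df\chi_i|^2\le C\min\{\se_i,\ell_i\}$ for $i<I$, and the bound on $1-\chi_i'$ for $i\ge I$. Denote upper limits along the sequence by a bar and let $I\to\infty$. Since $\ell_j^a=\ell_j^\gamma g_{j,k}$, we obtain from Step 4, \eqref{ej} and \eqref{dmu}
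\[
\bar\sd_j\le C\bar\se_j+\vartheta\bar\sd_{j+1}+C_M\ell_j^\gamma\sum_{i\ge j}\min\{\bar\se_i,\ell_i\},\qquad\bar\se_j\le\vartheta\sum_{i=j_1}^j2^{i-j}\bar\sd_{i+1}.
\]

\textbf{Step 6 (conclusion).} Sum over $j_1\le j\le J$ and bound the minimum by $\ell_i$. This gives $\sum_{j\le J}\bar\sd_j\le\frac12\sum_{j\le J+1}\bar\sd_j+C_M$. As $\bar\sd_{J+1}\le2$, the series $\sum_j\bar\sd_j$ converges. Now sum over all $j$ and bound the minimum by $\bar\se_i$. This gives $\sum_j\bar\sd_j\le\frac12\sum_j\bar\sd_j$, so all $\bar\sd_j$ vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:force}}

\textbf{Step 1.} Let $V^l$ and $\check V^l$ be regular sequences whose noises $\xi^l$ and $\check\xi^l$ both converge in probability to $\xi$. Assume that their couplings at scale $j_1$ converge to the same $\mu$, with $|\mu|_{j_1}\le1$. We claim that $\|V_j^{l(m)}-\check V_j^{l(m)}\|_{j,x}\to0$ in $L^2(\PP)$.

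For $J\ge j_1$, let $V^{J,l}$ be a flow with polynomial seed at scale $J$ and noise $\xi^l$, given by Proposition~\ref{prop:tune} for this $\mu$. Let $\check V^{J,l}$ be the flow with the same seed and noise $\check\xi^l$. For fixed $J$, both are obtained from $(Z_j)_{j<J}$ by the same finitely many smooth local operations, with parameters in a compact set. By \eqref{linear} the fields $Z_j$ of the two noises converge to the same limit, locally with all derivatives. So the difference of the flows tends to zero in probability, and in $L^2(\PP)$ by \eqref{bounds}. The difference of their running couplings tends to zero as well, so $\check V^{J,l}$ is tuned for large $l$.

These statements remain true for $J=J(l)\to\infty$ sufficiently slowly. Proposition~\ref{prop:compare}, applied to $(V^l,V^{J,l})$ and to $(\check V^l,\check V^{J,l})$, proves the claim.

\textbf{Step 2.} Consider the noises $\varrho_{1/l}*\xi$ and polynomial seeds at scale $l$. Let $j_0$ be a value of $j_1$ that is large enough for these data. It depends only on $\lambda$ and the law of $\xi$. Tune these flows by Proposition~\ref{prop:tune} with $\mu_{j_0}=0$. Step 1, applied to arbitrary pairs of subsequences, shows that they form a Cauchy sequence. Call the limits $V_j^*$, and the limits of the running couplings $\mu_j^*$. Then $|\mu_j^*|_j\le1$, and $\mu_j^*$ is odd in the symmetric case.

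Given the microscopic model, choose $j_1\ge j_0$ large enough for it, and tune it by Proposition~\ref{prop:tune} with $\mu_{j_1}=\mu^*_{j_1}$. By Step 1 its effective forces converge to $V_j^*$ for $j\ge j_1$. The other assertions follow from Propositions~\ref{prop:det} and~\ref{prop:inactive}, Lemmas~\ref{lem:noise} and~\ref{lem:size}, and the remark after Proposition~\ref{prop:tune}. \qed

\section{Convergence of solutions}\label{sec:sol}

The noise is now periodic, and the counterterms are those just chosen. Fix $T>0$ and $u_0$. Constants $C_M$ may depend on $\|u_0\|_\infty$, and $j_*\ge j_1$ is taken correspondingly large. For a periodic distribution $\phi$ vanishing at negative times, define its force $f$, its coarse parts $\varphi_j$ and the remainders $r_j$ by
\[
L\phi=\xi^++f+u_0\Sigma,\qquad\varphi_j=(G-K_j)*L\phi=\rho_j*\phi,\qquad r_j=f-V_j[\varphi_j].
\]
Here $\xi^+$ and $V_j$ belong to the equation under consideration. The kernel $\rho_j=L(G-K_j)$ is a rescaling of a fixed smooth function and is supported in $B(0,\ell_j)\cap\{x_0\ge0\}$. For $\phi=\phi_\ve$ we have $f=\one F_\ve(\phi_\ve)+b_\ve\Sigma$.

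\subsection{Stopped and weighted norms}

Let $\tau\le T$. In this section test functions are supported in $\{x_0\le\tau\}$ and $C^4$ norms are taken over this set. Higher-order reflection across $\{x_0=\tau\}$, cut off at distance $\ell_j$, is a linear, local and bounded extension operator. So there is $t_1=t_1(d)>0$ such that every $\varphi$ with $\|\varphi\|_j\le t_1\ell_j^{-\kappa}$ extends to an element of $\frac12\cB_j$. By causality, \eqref{bounds} holds for such $\varphi$ in the stopped norms, up to a factor $C$.

For a weight $\sw=\sw(x_0)$ put $[f]_{j;\sw}=\sup_x[f]_{j,x}/\sw(x_0)$, and write $[f]_j$ if $\sw=1$. Define $\|\varphi\|_{j;\sw}$ likewise from the norms on the balls $B(x,\ell_j)$. We use
\[
\sw_j=\ell_j^{2-\alpha}\Big(1+\frac1{\ell_j^2+|x_0|}\Big),\qquad\sv=\exp(x_0/\ell_{j_*}^2),
\]
and their product. For $j\ge j_*$ these vary by at most a factor $C$ on balls of radius $2R\ell_j$. Thus all local estimates carry over to the weighted norms. We have $\ell_j^4\le\sw_j\le2\ell_j^{-\alpha}$ and, by \eqref{scale},
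\begin{equation}\label{wscale}
[f]_{j;\sw_j}\le C\log M\,[f]_{j+1;\sw_{j+1}},\qquad\|G_j*(u_0\Sigma)\|_{j;\sw_j}\le C_M .
\end{equation}
The first bound also holds with the extra weight $\sv$ on both sides.

Let $E_j=U_N-U_{N-1}$ be the defect of \eqref{iter}. Each iteration gains a factor $C_Mg_j$, so $[E_j[\varphi]]_j\le C_M\ell_j^{10}$ on $\cB_j$. Since $k\ge2$, the second derivative of $E_j$ is bounded by $C_M$. Taking difference quotients with step $\ell_j^5$ shows that on $\frac12\cB_j$
\begin{equation}\label{defect}
[E_j[\varphi]]_j+\|E_j^{(1)}[\varphi]\|_{j,x}\le C_M\ell_j^5 .
\end{equation}

Suppose that no truncation at scale $j$ is active on $\{x_0\le T\}$, and that $\|\varphi_i\|_i\le t_1\ell_i^{-\kappa}$ for $i=j,j+1$. Then $V_j[\varphi_j]=V_{j+1}[S_j\varphi_j]$ and $\varphi_{j+1}-S_j\varphi_j=G_j*(r_j+E_j[\varphi_j]+u_0\Sigma)$. Hence
\begin{equation}\label{rec}
r_j=r_{j+1}+\mathcal A_j\,G_j*\big(r_j+E_j[\varphi_j]+u_0\Sigma\big),\qquad\mathcal A_j=\int_0^1V_{j+1}^{(1)}\big[t\varphi_{j+1}+(1-t)S_j\varphi_j\big]dt .
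\end{equation}
By \eqref{args} and \eqref{bounds}, $\mathcal A_j$ has norm at most $C_Mg_j$.

\subsection{A priori bounds}

Let $\Omega^\ve_{j_*}$ be the event that no truncation at any scale $j_*\le j\le n$ is active on $\{x_0\le T\}$. There are no active truncations for $x_0\le-1$. So Theorem~\ref{thm:force} and a union bound give
\begin{equation}\label{good}
\PP(\Omega_{j_*}^\ve)\ge1-C_T\ell_{j_*}.
\end{equation}

\begin{proposition}[A priori bounds]\label{prop:apriori}
For small $\ve$, on $\Omega_{j_*}^\ve$, the solution $\phi_\ve$ exists up to the time $\tau_\ve$ at which $\|\varphi_{j_*}\|_{j_*}$ first reaches $t_1\ell_{j_*}^{-\kappa}$, or up to $\tau_\ve=T$ if this does not happen earlier. For $\tau\le\tau_\ve$ and $j_*\le j\le n$,
\begin{equation}\label{solbounds}
\|\varphi_j\|_j\le t_1\ell_j^{-\kappa},\qquad[r_j]_{j;\sw_j}\le\ell_j^{\bar a/2},
\end{equation}
and $[f]_j\le1$ for all $j\ge j_*$.
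\end{proposition}

\begin{proof}
Assume that up to time $\tau$ the first bound in \eqref{solbounds} holds for all $j_*\le j\le n$, and that $|\phi_\ve|\le4\ve^{\alpha-\kappa'}$. This is true for $\tau=0$.

We have $\phi_\ve=\varphi_n+\hat Z_n+K_n*(f+u_0\Sigma)$. By \eqref{seed} and \eqref{Fbound},
\[
|f-U_{i+1}[\varphi_n]|\le\ell_n^{-2}g_n\,K_n*\big(|f-U_i[\varphi_n]|+|u_0|\Sigma\big),\qquad|f-U_0|\le\ell_n^{\alpha-2}g_n .
\]
Since $K_n*(|u_0|\Sigma)\le C_M\ell_n^\alpha\sw_n$ and $g_n^N\le\sw_n$, iteration gives $[r_n]_{n;\sw_n}\le C_Mg_n\le\ell_n^{\bar a/2}$. For $j<n$, \eqref{wscale}, \eqref{defect} and \eqref{rec} give
\[
[r_j]_{j;\sw_j}\le C\log M\,[r_{j+1}]_{j+1;\sw_{j+1}}+C_Mg_j\big([r_j]_{j;\sw_j}+1\big).
\]
All these norms are finite. Since $CM^{-\bar a/2}\log M\le\vartheta$, downward induction proves the second bound in \eqref{solbounds}.

It follows that $[f]_j\le Cg_j+2\ell_j^{\bar a/2-\alpha}\le1$ for $j\le n$. For $j>n$ the same bound follows from $|f-b\Sigma|\le\ell_n^{\alpha-2}g_n$ and $|b|\le\ell_n^\alpha g_n$. From $\varphi_{j+1}=\varphi_j+\hat Z_j+G_j*(f+u_0\Sigma)$ we now get
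\[
\|\varphi_{j+1}\|_{j+1}\le M^\alpha(C\ell_j^{-\kappa}+C_M)\le\tfrac12t_1\ell_{j+1}^{-\kappa}.
\]
The formula for $\phi_\ve$ gives $|\phi_\ve|\le3\ve^{\alpha-\kappa'}$. So every assumed bound except the one on $\varphi_{j_*}$ is strictly improved. They all involve quantities that are continuous in $\tau$, and a solution continues as long as it is bounded. The claim follows.
\end{proof}

\subsection{The limiting equation}

By \eqref{linear} and Kolmogorov's criterion, $\xi_\ve^+\to\xi^+$ in probability in $\|\cdot\|_{\beta-2,T}$ for $-2<\beta<\alpha$. Given any sequence $\ve\to0$, pass to a subsequence along which this convergence, and that of all $V_j$, hold almost surely. For the $V_j$ the convergence is then locally uniform in $x$, by \eqref{mult}.

By \eqref{good} and Fatou's lemma, almost every realisation lies, for all large $j_*$, in $\Omega_{j_*}^\ve$ for infinitely many $\ve$ of the subsequence. For such a realisation the $V_j^*$, $j\ge j_*$, satisfy the recursion \eqref{iter} without truncations on $\{x_0\le T\}$. They are local and causal and satisfy the first bound in \eqref{bounds}. So \eqref{defect} and \eqref{rec} apply to them. We may assume this for all integers $T$ at once.

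\begin{definition}[Solution]\label{def:sol}
A periodic distribution $\Phi$ on $\{x_0<\bar\tau\}$, vanishing at negative times, \emph{solves} \eqref{limit} with initial datum $u_0$ if for every $\tau<\bar\tau$ the bounds \eqref{solbounds}, with $r_j=f-V_j^*[\varphi_j]$, hold for all large $j$.
\end{definition}

This notion involves only $\xi$, $u_0$ and the $V_j^*$. A solution has $[f]_j\le1$ for large $j$. We use the Schauder estimate $\|G*f\|_{\beta,\tau}\lesssim\|f\|_{\beta-2,\tau}$, valid for $-2<\beta<0$ and periodic $f$ supported in $\{x_0\ge0\}$. It shows that $\Phi=G*(\xi^++f+u_0\Sigma)$ has $\|\Phi\|_{\beta,\tau}<\infty$ for all $\beta<\alpha$.

\begin{proposition}[Uniqueness]\label{prop:unique}
Almost surely, any two solutions agree where both are defined.
\end{proposition}

\begin{proof}
Fix $\tau$, and take $j_*$ so large that \eqref{solbounds} and \eqref{rec} hold for both solutions and all $j\ge j_*$. With $\df$ the difference between them, put
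\[
\Lambda=\sup_{j\ge j_*}\ell_j^\kappa\|\df\varphi_j\|_{j;\sv},\qquad y_j=\ell_j^{-\bar a/2}[\df r_j]_{j;\sv\sw_j}.
\]
All objects vanish at negative times, so $\Lambda<\infty$ and $(y_j)$ is bounded.

Take the difference of \eqref{rec}. The bound on $V_{j+1}^{*(2)}$ gives $[\df\mathcal A_jh]_{j;\sv\sw_j}\le C_Mg_j\ell_j^{-\kappa}\Lambda\|h\|_{j;\sw_j}$. By \eqref{defect}, $[\df E_j]_{j;\sv\sw_j}\le C_M\Lambda$. By \eqref{solbounds}, \eqref{wscale} and \eqref{defect}, the function on which $\mathcal A_j$ acts has norm $\|\cdot\|_{j;\sw_j}\le C_M$. Therefore
\[
y_j\le\vartheta y_{j+1}+\vartheta y_j+\vartheta\Lambda,
\]
and so $y_j\le\Lambda$ for all $j\ge j_*$. Consequently
\[
[\df f]_{j;\sv}\le Cg_j\ell_j^{-\kappa}\Lambda+2\ell_j^{\bar a/2-\alpha}\Lambda\le C\ell_j^{\bar a/2}\Lambda .
\]
From $\df\varphi_{j+1}=\df\varphi_j+G_j*\df f$ we obtain $\ell_{j+1}^\kappa\|\df\varphi_{j+1}\|_{j+1;\sv}\le\vartheta\Lambda$.

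At the coarsest scale, $\df\varphi_{j_*}=(G-K_{j_*})*\df f$. After rescaling by $\ell_{j_*}$, the weight turns this kernel into $e^{-x_0}(G-K)$, a Schwartz function supported in $\{x_0\ge0\}$. Hence $\|\df\varphi_{j_*}\|_{j_*;\sv}\le C[\df f]_{j_*;\sv}\le\vartheta\Lambda$. Altogether $\Lambda\le\vartheta\Lambda$, so $\Lambda=0$ and $\df f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We work along the subsequence fixed above.

\textbf{Step 1 (existence).} Consider a realisation that lies in $\Omega_{j_*}^\ve$ for infinitely many $\ve$. By Proposition~\ref{prop:apriori}, the forces $f_\ve$ are bounded in $\|\cdot\|_{\alpha-2,\tau_\ve}$. So any infinite set of such $\ve$ contains a sequence along which $\tau_\ve\to\tau_\infty$ and $f_\ve$ converges as a distribution on $\{x_0<\tau_\infty\}$. By the Schauder estimate and compactness, $\phi_\ve$ then converges in $\|\cdot\|_{\beta,\tau}$ for all $\tau<\tau_\infty$ and $\beta<\alpha$. Each $\varphi_j$ converges smoothly, so \eqref{solbounds} passes to the limit. The limit is therefore a solution.

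The functions $\varphi_{j_*}$ are bounded in $C^5$ up to time $\tau_\ve$, uniformly along the sequence, and vanish at negative times. Hence $\tau_\infty>0$, and for the limit
\begin{equation}\label{exit}
\tau_\infty<T\quad\Longrightarrow\quad\|\varphi_{j_*}\|_{j_*}\to t_1\ell_{j_*}^{-\kappa}\ \text{ as }\tau\uparrow\tau_\infty .
\end{equation}
By Proposition~\ref{prop:unique} there is almost surely a unique maximal solution $(\Phi,T^*)$, and $T^*\ge\tau_\infty>0$.

\textbf{Step 2 (explosion).} Let $\alpha-\kappa<\beta<\alpha$. The coarse parts of $\Phi$ satisfy
\begin{equation}\label{coarse}
\ell_{j_*}^\kappa\|\varphi_{j_*}\|_{j_*}\le C\ell_{j_*}^{\beta-\alpha+\kappa}\|\Phi\|_{\beta,\tau}.
\end{equation}
Suppose that $T^*<T$ and that $\|\Phi\|_{\beta,\tau}$ stays bounded as $\tau\uparrow T^*$. For large $j_*$ the right-hand side of \eqref{coarse} is then below $t_1/2$. This contradicts \eqref{exit}, since $\tau_\infty\le T^*<T$.

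\textbf{Step 3 (convergence).} Let $\Xi_{j_*}$ be the event that $T<T^*$ and that the left-hand side of \eqref{coarse}, for $\tau=T$, is less than $t_1$. On $\Xi_{j_*}$, \eqref{exit} forces $\tau_\infty=T$ for every sequence extracted in Step 1, and its limit is $\Phi$. Hence for $T'<T$ and $\beta<\alpha$,
\[
\mathbf 1_{\Xi_{j_*}\cap\Omega_{j_*}^\ve}\|\phi_\ve-\Phi\|_{\beta,T'}\to0\quad\text{almost surely}.
\]
By \eqref{coarse}, almost every realisation with $T<T^*$ lies in $\Xi_{j_*}$ for all large $j_*$. The same argument shows that $T^*$ is the supremum, over integers $T$ and large $j_*$, of $\limsup_\ve\tau_\ve\mathbf 1_{\Omega^\ve_{j_*}}$. In particular $T^*$ and $\Phi$ are measurable. Applying this to the noises $\varrho_\ve*\xi$ shows that they are measurable functions of $\xi$.

Using \eqref{good}, let $j_*\to\infty$ and then $T\downarrow T'$. We obtain $\mathbf 1_{T'<T^*}\|\phi_\ve-\Phi\|_{\beta,T'}\to0$ in probability. Definition~\ref{def:sol} does not depend on the subsequence, so the whole family converges. It depends on the microscopic model only through the $V_j^*$, which proves Item 1. Items 2 and 3 are part of Theorem~\ref{thm:force}. \qed

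\appendix
\section{Two facts on the spectral gap inequality}

\begin{lemma}\label{lem:star}
The norm $\|\cdot\|_*$ has the following properties.
\begin{enumerate}
\item[(a)] $\|\one g\|_*\le C\|g\|_*$, and $\|\psi_x^\ell\|_*\le C\ell^{\alpha-2}$ for test functions $\psi$.
\item[(b)] $\|K_j(-\cdot)*g\|_*\le C\ell_j^{2-s_-}\|g\|_{L^{p'}}$. Hence $\|K_j*(\one\eta)\|_{L^p}\le C\ell_j^{\alpha+D/p}$ for $\eta$ in the dual unit ball.
\item[(c)] If $g_y$ is supported in $B(y,2R\ell_{j+1})$, then, with averages over $y\in B(x,2\ell_j)$,
\[
\Big\|\fint g_y\,dy\Big\|_*\le CM^{-D/p}\Big(\fint\|g_y\|_*^2\,dy\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\ge0$. Then (a) is clear and (b) is Young's inequality. For (c), at any point $z$ only a fraction $CM^{-D}$ of the $y$ contribute. So H\"older's inequality gives $|\fint g_y(z)\,dy|\le CM^{-D/p}(\fint|g_y(z)|^{p'}dy)^{1/p'}$. Integrate in $z$ and use $p'\le2$.

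Let $-1<s<0$. The norm is equivalent to that of $L^2_{\bar x}\dot H^{|s|/2}_{x_0}\cap L^2_{x_0}\dot H^{|s|}_{\bar x}$. The indicator of a half-line is a multiplier on $\dot H^r(\RR)$ for $|r|<1/2$, and together with scaling this gives (a). Part (b) follows by scaling from $|\hat K(q)|\lesssim\min\{1,|q|^{-2}\}$, with $|q|$ the parabolic norm. For (c), use $\|g\|_*^2\asymp\iint|g(z)-g(z')|^2|z-z'|^{-D-2|s|}\,dz\,dz'$ and apply the argument above to $g_y(z)-g_y(z')$.
\end{proof}

\begin{lemma}\label{lem:cyl}
Let $0<s<D/2$. Let $\zeta$ be a continuous random field that satisfies $\operatorname{Var}X\lesssim\EE\|\partial X/\partial\zeta\|^2_{\dot H^{-s}}$ for smooth cylindrical functionals. Then its rescalings $\xi_\ve$ satisfy \eqref{sg} uniformly in $\ve$.
\end{lemma}

\begin{proof}
The hypothesis is invariant under the rescaling, and $\|g\|_{\dot H^{-s}}\lesssim\|g\|_{L^{p'}}$ by the Hardy--Littlewood--Sobolev inequality. So \eqref{sg} holds for smooth cylindrical functionals. By mollification it holds for bounded $C^1$ cylindrical functionals with bounded gradient.

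Let $(\eta_i)$ be a smooth nonnegative partition of unity of small mesh, and put $\Pi\xi=\sum_i\eta_i\,\xi(\eta_i)/\int\eta_i$. The operator $\Pi$ is symmetric and a contraction on $L^{p'}$. As the mesh tends to zero, $\Pi\xi\to\xi$ locally uniformly for continuous $\xi$. For admissible $X$, the functional $X\circ\Pi$ is cylindrical, and its derivative has norm at most $\|\frac{\partial X}{\partial\xi}(\Pi\xi)\|_{L^{p'}}$. Dominated convergence concludes the proof.
\end{proof}

\end{document}
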